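\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\def\Gr{\operatorname{Gr}}
\def\OG{\operatorname{OG}}
\def\IG{\operatorname{IG}}
\def\Sym{\operatorname{Sym}}
\def\Loc{\operatorname{Locus}}
\def\ch{\operatorname{ch}}

\title[Numerical recognition]{Numerical recognition of horospherical varieties\\ and classical Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

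\begin{document}

\begin{abstract}
The recognition theorems of Mok, Hong--Hwang, Hwang--Li and Hong--Kim identify a Fano manifold of Picard number one from the projective equivalence class of its variety of minimal rational tangents. We show that Riemann--Roch data of the normalization of that variety already suffice. The result covers Grassmannians, non-Lagrangian symplectic Grassmannians, the orthogonal Grassmannians $\OG(k,N)$ with $k\ge2$ and $N\ge 2k+4$, and four of the five types of smooth nonhomogeneous projective horospherical varieties of Picard number one. The only ambiguity is between $\OG(2,7)$ and its horospherical degeneration. The main step computes a nef value by optimal bend-and-break.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a Fano manifold $M$ of Picard number one and an irreducible component $\cK$ of its space of rational curves. We call $\cK$ a \emph{minimal dominating component} when its members through a general point $x$ form a nonempty proper family. The normalization $\cK_x$ of this family is smooth, possibly disconnected. Taking tangent directions gives a finite birational morphism $\tau_x$ from $\cK_x$ onto the \emph{variety of minimal rational tangents} $\cC_x\subset\PP T_xM$ (\cite{Ke}, \cite{HM04}). We polarize $\cK_x$ by $L_x=\tau_x^*\cO(1)$.

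The recognition problem asks how much of $M$ is determined by $\cC_x$. It was first solved for rational homogeneous manifolds associated with long roots. Kim \cite{Ki} began to extend the method to Pasquier's horospherical varieties \cite{Pa}, and this extension was completed by Hwang--Li and Hong--Kim.

\begin{theorem}[\cite{Mok}, \cite{HH}, \cite{HL1}, \cite{HL2}, \cite{HK}]\label{known}
Let $X$ be a rational homogeneous manifold associated with a long simple root, a symplectic Grassmannian, or a smooth projective horospherical variety of Picard number one. If $\cC_x\subset\PP T_xM$ is projectively equivalent, for general $x$, to the variety of minimal rational tangents of $X$ at a general point, then $M\cong X$.
\end{theorem}

The hypothesis of Theorem \ref{known} is hard to verify. It is not a priori preserved under specialization, and intersection theory on spaces of curves does not see it. What one can compute are characteristic numbers of $(\cK_x,L_x)$. We show that such numbers are enough for the models in the following table.

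Here $Z$ is the variety of minimal rational tangents of $X$ at a general point; it is embedded in its span by the complete linear system $|\cO_Z(1)|$. The class $a$ is the pullback of the hyperplane class of the first factor or of the base, with $a=0$ in (8), and $b=\cO_Z(1)-a$. We write $\IG(k,N)$ for the Grassmannian of isotropic $k$-planes of a skew form of maximal rank on $\mathbb C^N$.

\[
\begin{array}{c|l|l|l}
 & X & Z & -K_Z=ra+sb\\ \hline
(1)&\Gr(k,N),\ 2\le k\le N-2&\PP^{k-1}\times\PP^{N-k-1}&ka+(N-k)b\\
(2)&\OG(k,2k+l+2),\ k,l\ge2&\PP^{k-1}\times Q^l&ka+lb\\
(3)&\IG(k,2k+q),\ k\ge2,\ q\ge1&\PP_{\PP^{k-1}}(\cO(1)^q\oplus\cO(2))&(k-1)a+(q+1)b\\
(4)&F_4/P_{\alpha_2}&\PP_{\PP^2}(\cO(2)^2)&a+2b\\
(5)&(F_4,\alpha_2,\alpha_3)&\PP_{\PP^2}(\cO(1)\oplus\cO(2)^2)&a+3b\\
(6)&\OG(2,7)&\PP_{\PP^1}(\cO(2)^2)&2b\\
(7)&(G_2,\alpha_2,\alpha_1)&\PP_{\PP^1}(\cO(1)\oplus\cO(3))&2b\\
(8)&(B_3,\alpha_1,\alpha_3)&\Gr(2,5)\cap\PP^8&4b
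\end{array}
\]

The nonhomogeneous horospherical varieties in the table are (5), (7), (8), and (3) with $q$ odd. The latter form Pasquier's family of type $C$. For the descriptions of $Z$, see \cite{HH}, \cite{HL1} and \cite{HK}.

\begin{definition}\label{modeled}
Let $Y$ be a smooth projective scheme of pure dimension, and let $L$ be an ample line bundle on $Y$. We say that $(Y,L)$ is \emph{numerically modeled on $Z$} if $L=A+B$ for line bundles $A,B$ such that
\[
-K_Y\equiv rA+sB,\qquad \chi(Y,iA+jB)=\chi(Z,ia+jb)\quad\text{for all }i,j\in\mathbb Z.
\]
\end{definition}

No positivity is required of $A$, $B$ or $-K_Y$, and nothing is assumed about the Picard number of $Y$.

\begin{maintheorem}[Theorem \ref{main}]
Let $X$ be one of the varieties {\rm(1)--(8)}. Let $M$ be a Fano manifold of Picard number one with $\dim M=\dim X$, and let $\cK$ be a minimal dominating component. Suppose that $(\cK_x,L_x)$ is numerically modeled on $Z$ for general $x$. Then $M\cong X$, except that in cases {\rm(6)} and {\rm(7)} the manifold $M$ may be either of these two varieties.
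\end{maintheorem}

In particular, the irreducibility, smoothness and linear normality of $\cC_x$ are conclusions. The exception cannot be removed, because (7) is a specialization of (6) by Pasquier and Perrin \cite{PP}. For curves of degree one, the numbers in Definition \ref{modeled} can be expressed by Gromov--Witten invariants. This gives a symplectic characterization of the same varieties (Corollary \ref{symplectic}).

The main difficulty is that intersection numbers do not usually determine a nef cone, since a birational extremal ray can be invisible to them. We exclude such a ray as follows. The optimal bend-and-break bound of Jovanovic, Lehmann and Riedl \cite{JLR} produces a covering family of lines whose degree is complementary to the length of the ray. This forces a certain divisor to have volume zero, although the corresponding divisor on $Z$ is ample. The use of lines of large degree to compute nef values goes back to \cite{BSW}. The polynomial $\chi(iK_Y+jL)$, closely related to our data, is studied in \cite{BLS}. The passage from $\cK_x$ to $\cC_x$ follows Hwang and Mok \cite{HM02}, and the proof ends with Theorem \ref{known}.

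We do not settle the remaining horospherical series $(B_m,\alpha_{m-1},\alpha_m)$. There $Z$ is a rational normal scroll, and the numerical data do not distinguish it from less balanced scrolls of the same dimension and degree.

Section \ref{s1} reduces the Main Theorem to a statement on polarized manifolds. Section \ref{s2} computes their nef values, and Section \ref{s3} identifies them. Section \ref{s4} proves the Main Theorem and the symplectic characterization. All varieties are complex, and $\PP_W(\cE)$ parametrizes rank one quotients of $\cE$.

\section{Minimal rational tangents and symbol algebras}\label{s1}

Let $D\subset TM$ be the distribution spanned at general points by the affine cones $\widehat\cC_x$. Its \emph{symbol algebra} at a general point $x$ is the graded Lie algebra associated with the weak derived system of $D$. It is generated by $D_x$.

\begin{proposition}[\cite{HM99}; see also Section 2 of \cite{HK}]\label{HM}
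Assume that $\cC_x$ is irreducible for general $x$. Then $D$ is contained in no proper integrable distribution, so its symbol algebra has dimension $\dim M$. In this algebra, $[v,w]=0$ for general $v\in\widehat\cC_x$ and all $w\in T_v\widehat\cC_x$.
\end{proposition}

\begin{definition}
For $Z\subset\PP V$, let $\fm(Z)$ be the quotient of the free Lie algebra on $V$ by the relations $[v,w]=0$, where $0\neq v\in\widehat Z$ and $w\in T_v\widehat Z$.
\end{definition}

\begin{lemma}\label{symbol}
In all cases {\rm(1)--(8)}, with $\PP V$ the span of $Z$, we have $\dim\fm(Z)\le\dim X$.
\end{lemma}

\begin{proof}
For any $G/P$ associated with a long simple root, $\fm(Z)$ is the negative part of the corresponding gradation of $\mathfrak g$, by Proposition 7 of \cite{HM02}. This covers (1), (2), (4) and (6).

In (3), (5) and (7), the cone $\widehat Z$ consists of the vectors
\[
u\otimes\beta+u^d\otimes\gamma\ \in\ (U\otimes\mathbb C^q)\oplus(\Sym^dU\otimes\mathbb C^c),
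\]
where $(\dim U,q,d,c)$ is $(k,q,2,1)$, $(3,1,2,2)$ and $(2,1,3,1)$, respectively. The relations at $u\otimes\beta$ give
\[
[u\otimes\beta,u'\otimes\beta]=[u\otimes\beta,u\otimes\beta']=[u\otimes\beta,u^d\otimes\gamma]=0 .
\]
The first two show that $U\otimes\mathbb C^q$ is abelian. Differentiating the third in $u$ gives
\[
[u'\otimes\beta,u^d\otimes\gamma]+d\,[u\otimes\beta,u^{d-1}u'\otimes\gamma]=0 .
\]
Next take the bracket of a general vector of $\widehat Z$ with its derivative in $u$. The part bilinear in $\beta$ and $\gamma$ is
\[
-[u'\otimes\beta,u^d\otimes\gamma]+d\,[u\otimes\beta,u^{d-1}u'\otimes\gamma]=0 .
\]
Hence $U\otimes\mathbb C^q$ is central, and $\dim\fm(Z)\le q\dim U+\dim\fm(Z')$ with $Z'=\{\beta=0\}$. Now $Z'$ is the variety of minimal rational tangents of $\IG(k,2k)$, $F_4/P_{\alpha_2}$ and $G_2/P_{\alpha_2}$, respectively, and these are associated with long roots. The resulting bounds are $kq+k(k+1)/2$, $3+20$ and $2+5$. Each equals $\dim X$.

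For (8), let $v$ be a local parametrization of $\widehat Z$. Differentiating $[v,\partial_iv]=0$ and symmetrizing gives $[v,\partial_i\partial_jv]=0$. So $v$ commutes with the second osculating space at $v$. The second fundamental form of $\Gr(2,5)$ is a net of quadrics of rank four, and none of them vanishes on a hyperplane. The second osculating space of $Z$ is therefore all of $V$. Thus $\fm(Z)=V$ has dimension $9=\dim X$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $\dim M=\dim X$ and that $(\cK_x,L_x)\cong(Z,\cO_Z(1))$ for general $x$. Then $M\cong X$.
\end{proposition}

\begin{proof}
The map $\tau_x$ is induced by a linear surjection $\lambda\colon V=H^0(Z,\cO_Z(1))^*\to D_x$. By Proposition \ref{HM}, $\lambda$ extends to a surjection from $\fm(Z)$ onto a Lie algebra of dimension $\dim M$. By Lemma \ref{symbol}, this surjection is bijective, so $\lambda$ is injective. Hence $\cC_x\subset\PP T_xM$ is projectively equivalent to the model, and Theorem \ref{known} applies.
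\end{proof}

\section{Nef values}\label{s2}

In this section and the next, $(Y,L)$ is connected and numerically modeled on $Z$. The leading terms of the two Euler characteristics agree. Hence $\dim Y=\dim Z=:p$, and the intersection numbers of $A,B$ equal those of $a,b$.

We assume here that we are in one of the cases (1)--(7) and that $r\ne s$. Rename $a,b$ as $h_1,h_2$, and correspondingly $A,B$ as $H_1,H_2$, in such a way that
\[
-K_Y\equiv r_1H_1+r_2H_2,\qquad \delta:=r_2-r_1>0 .
\]
The classes $h_1,h_2$ are nef on $Z$. We have $r_1+r_2\ge p+1$ in (1)--(3), and $r_2\ge p-1$ in (4)--(7). In every case $r_2\ge(p+1)/2$.

\subsection{Rational curves}

We use the following results for a projective manifold $Y$ of dimension $p$.

\begin{theorem}[\cite{JLR}]\label{BB}
Let $D$ be a nef divisor and $C_0$ an irreducible curve with $K_Y\cdot C_0<0$. Through every point of $C_0$ there is a rational curve $C$ with
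\[
D\cdot C\le(p+1)\,\frac{D\cdot C_0}{-K_Y\cdot C_0}.
\]
\end{theorem}

\begin{proposition}\label{standard}
Let $\mathcal V$ be an irreducible component of the space of rational curves on $Y$, and let $C$ be a member.
\begin{enumerate}
\item[\rm(i)] Suppose that the members through a point $y$ form a nonempty proper family. Then they sweep out a set of dimension at least $-K_Y\cdot C-1$, and all curves in this set are numerically proportional {\rm(\cite{Ko}, IV.2.6 and II.4.21)}.
\item[\rm(ii)] Suppose that $\mathcal V$ is proper and covers $Y$. Let $F$ be an irreducible subvariety whose curves have classes in a ray $R$ not containing $[C]$. Then the union $\Loc(\mathcal V)_F$ of the members meeting $F$ has dimension at least $\dim F-K_Y\cdot C-1$. Every curve in this union has class in $R+\mathbb R[C]$ {\rm(\cite{ACO}, Section 5; \cite{Oc}, Lemma 3.2)}.
\item[\rm(iii)] Let $R$ be a $K_Y$-negative extremal ray. Its length $\ell(R)$, the least anticanonical degree of a rational curve in $R$, is at most $p+1$. If the contraction of $R$ is birational, its nontrivial fibers have dimension at least $\ell(R)$ {\rm(the cone theorem and \cite{Wi2})}.
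\end{enumerate}
\end{proposition}

A family of rational curves of $L$-degree one is always proper.

\subsection{The nef value of $(Y,L)$}

\begin{lemma}\label{slope}
In cases {\rm(1)--(3)}, the number $\mu=-K_Y\cdot L^{p-1}/L^p$ satisfies $\mu>(2p+1)/4$.
\end{lemma}

\begin{proof}
We may compute on $Z$. In (1) and (2), let $d_i$ be the dimension of the factor belonging to $h_i$. Then $\mu=(r_1d_1+r_2d_2)/p$. Since $d_2\ge r_2-1\ge r_1\ge d_1$, we get $\mu\ge(r_1+r_2)/2\ge(p+1)/2$.

In (3), $p=k+q-1$ and $Z$ is the blowup of $\PP^p$ along a linear $\PP^{q-1}$. The class $b$ is the pullback of a hyperplane, and the exceptional divisor is $e=b-a$. The number $a^jb^{p-j}$ is $1$ for $j\le k-1$ and $0$ otherwise. Therefore
\[
\mu=\frac{p+1}{2}-\frac{k-q-2}{2}\,\eta,\qquad
\eta=\frac{e\,(a+b)^{p-1}}{(a+b)^p}=\binom{p-1}{q-1}\Big/\sum_{j=0}^{k-1}\binom pj .
\]
If $k\le q+2$, we are done. Otherwise $p\ge2q$, and the terms with $q\le j\le k-1=p-q$ give
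\[
\sum_{j=0}^{k-1}\binom pj\ge(k-q)\binom pq\ge2(k-q)\binom{p-1}{q-1}.
\]
Hence $(k-q-2)\eta/2<1/4$.
\end{proof}

\begin{proposition}\label{nef}
The divisor $K_Y+r_2L\equiv\delta H_1$ is nef.
\end{proposition}

\begin{proof}
Let $t$ be the least real number for which $D=K_Y+tL$ is nef, and suppose that $t>r_2$. Choose an extremal ray $R$ with $D\cdot R=0$, and a rational curve $\Gamma$ computing its length. Then $t\,L\cdot\Gamma=\ell(R)\le p+1$ and $t>(p+1)/2$. So $L\cdot\Gamma=1$, and $t=\ell(R)$ is an integer.

The class on $Z$ corresponding to $D$ is $(t-r_2)(a+b)+\delta h_1$, which is ample. Hence $D^p>0$, so $D$ is big and the contraction of $R$ is birational. In particular $Y$ has Picard number at least two. By Proposition \ref{standard}(iii), some fiber of the contraction has a component $F$ with
\begin{equation}\label{fiber}
t\le\dim F\le p-1 .
\end{equation}
In cases (4)--(7) this contradicts $t>r_2\ge p-1$. From now on we are in (1)--(3).

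Let $y\in Y$ be general. Apply Theorem \ref{BB} to a complete intersection of members of a multiple of $L$ through $y$. By Lemma \ref{slope} and \eqref{fiber}, we get a rational curve $C$ through $y$ with
\[
D\cdot C\le(p+1)\Big(\frac t\mu-1\Big)<2t+\frac{2t}{2p+1}-p-1<2t-p .
\]
Since $D\cdot C$ is an integer,
\begin{equation}\label{bound}
D\cdot C\le 2t-p-1 .
\end{equation}

Among the rational curves through $y$ satisfying \eqref{bound}, choose $C$ of least $L$-degree, and let $\mathcal V$ be a component containing it. As $D$ is nef, each component of a degeneration of $C$ also satisfies \eqref{bound}. So the members of $\mathcal V$ through $y$ form a proper family. They do not cover $Y$, because its Picard number is at least two. Proposition \ref{standard}(i) then gives $-K_Y\cdot C\le p$. Therefore
\[
t\,L\cdot C=D\cdot C-K_Y\cdot C\le2t-1 .
\]
Thus $L\cdot C=1$, and \eqref{bound} becomes
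\[
-K_Y\cdot C\ge\sigma:=p+1-t .
\]

The family $\mathcal V$ is proper, and it covers $Y$ because $y$ is general. Since $D$ is big, $D\cdot C>0$, so $[C]\notin R$. By Proposition \ref{standard}(ii) and \eqref{fiber},
\[
p\ge\dim\Loc(\mathcal V)_F\ge\dim F-K_Y\cdot C-1\ge t+\sigma-1=p .
\]
Hence $-K_Y\cdot C=\sigma$, and every curve on $Y$ has class in $R+\mathbb R[C]$.

Now put $D'=-(K_Y+\sigma L)$. We have $D'\cdot C=0$ and $D'\cdot\Gamma=t-\sigma>0$, so $D'$ is nef. It has degree zero on a covering family, so $(D')^p=0$. On the other hand, $\sigma<p+1-r_2\le r_1$. The corresponding class $(r_1-\sigma)(a+b)+\delta h_2$ on $Z$ is therefore ample, which gives $(D')^p>0$. This is a contradiction.
\end{proof}

\section{Polarized manifolds numerically modeled on $Z$}\label{s3}

\begin{theorem}\label{polarized}
Let $(Y,L)$ be connected and numerically modeled on $Z$, with $L$ globally generated. Then $(Y,L)\cong(Z,\cO_Z(1))$, except that in cases {\rm(6)} and {\rm(7)} it may be either of the two scrolls.
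\end{theorem}

We need three lemmas.

\begin{lemma}\label{base}
Let $H$ be $A$ or $B$, and let $h$ be the corresponding class on $Z$. Suppose that $|h|$ maps $Z$ onto $W_0=\PP^m$ or $Q^m$. Suppose also that $H$ is nef and that $cH-K_Y$ is ample for some $c\ge0$. Then there is a contraction $\pi\colon Y\to W$ with $H=\pi^*\cO_W(1)$, where $W$ is $\PP^m$ or a normal quadric of dimension $m$, respectively.
\end{lemma}

\begin{proof}
The base point free theorem gives a contraction $\pi$ onto a normal variety $W$, and an ample line bundle $H_W$ with $H=\pi^*H_W$. Since $-K_Y$ is $\pi$-ample, $R^i\pi_*\cO_Y=0$ for $i>0$. Hence $\chi(W,jH_W)=\chi(W_0,\cO(j))$ for all $j$. So $(W,H_W)$ has the dimension and degree of $W_0$, and it has sectional genus zero.

A normal polarized variety of sectional genus zero has $\Delta$-genus zero (\cite{Ho}; see also \cite{An}, Corollary 6.1). In degrees one and two, such a variety is a projective space or a quadric, by Fujita's classification \cite{Fu2}.
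\end{proof}

\begin{lemma}\label{compare}
Let $(Y,L)$ and $(Y',L')$ be normal polarized varieties of dimension $p$, with $L$ globally generated and $L^p=(L')^p$. Suppose that the two pairs are identified over dense open subsets in such a way that $H^0(Y,L)\subset H^0(Y',L')$. Then they are isomorphic.
\end{lemma}

\begin{proof}
Pull back both bundles to the normalization of the graph. There $L+L'$ is ample, and $L'=L+G$ for an effective Cartier divisor $G$. We have
\[
0=(L')^p-L^p=\sum_{i=0}^{p-1}G\cdot L^i\cdot(L')^{p-1-i},
\]
and all terms are nonnegative. So $G\cdot(L+L')^{p-1}=0$, which gives $G=0$. Both pullbacks are then ample. Hence both projections of the graph are finite and birational, and so they are isomorphisms.
\end{proof}

\begin{lemma}\label{plane}
Let $\cE$ be an ample vector bundle on $\PP^2$ with the rank and Chern classes of $\cE_0=\cO(1)^q\oplus\cO(2)^c$, where $q\ge0$ and $0\le c\le2$. Then $\cE\cong\cE_0$.
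\end{lemma}

\begin{proof}
On every line, $\cE(-1)$ splits with nonnegative degrees adding up to $c$. If $c=0$, it is trivial on all lines, and hence trivial.

We claim that $H^0(\cE(-3))=0$. A nonzero section forces $c=2$. It has no zero on any line where it is not identically zero, so it vanishes nowhere. By the case $c=0$, the quotient $\cE/\cO(3)$ is $\cO(1)^{q+1}$. This gives $c_2(\cE(-1))=0$, whereas $c_2(\cE_0(-1))=1$.

Next, $H^2(\cE(-2))=0$ by Serre duality, and $\chi(\cE(-2))=c$. Choose $c$ linearly independent sections of $\cE(-2)$. They are independent at the general point. Otherwise they would lie in a subsheaf $\cO(d)$ with $d\ge1$, contrary to the claim. Hence the splitting type of $\cE$ on a general line is that of $\cE_0$, and $\cO(2)^c\to\cE$ is a subbundle along that line. So this map drops rank at finitely many points only, and its cokernel $\mathcal Q$ is torsion free.

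The sheaf $\mathcal Q(-1)$ is trivial on a general line, so $H^0(\mathcal Q(-2))=H^2(\mathcal Q(-1))=0$. Since $\chi(\mathcal Q(-1))=q$, it has $q$ sections whose restrictions to that line are independent. They define an injection $\cO(1)^q\to\mathcal Q$ between sheaves with the same Hilbert polynomial, which is an isomorphism. Finally, an extension of $\cO(1)^q$ by $\cO(2)^c$ on $\PP^2$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polarized}]
\emph{Step 1: case {\rm(8)}.} We have $A\cdot L^4=A^2\cdot L^3=0$, so $A\equiv0$ by the Hodge index theorem. Thus $(Y,L)$ is a del Pezzo fivefold of degree five. It is the smooth hyperplane section of $\Gr(2,5)$ by \cite{Fu2}.

\smallskip
\emph{Step 2: the cases with $r=s$.} Here $Y$ is Fano with $-K_Y=rL$ and $r\ge2$. Its Picard number is at least two, because $A^p=0$ and $A\cdot L^{p-1}>0$. In (1) we have $p=2r-2$, and $Y\cong\PP^{r-1}\times\PP^{r-1}$ by \cite{Wi1}. In (2) and (3) we have $p=2r-1$. By \cite{Wi3}, $Y$ is then one of
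\[
\PP^{r-1}\times Q^r,\qquad \PP(T_{\PP^r}),\qquad \PP_{\PP^r}(\cO(1)^{r-1}\oplus\cO(2)).
\]
The first two have degree $2\binom pr$, and the third has the larger degree $2^{p-1}+\binom pr$. This settles (3). In (2), $A\cdot L^{p-1}/L^p=(r-1)/(2r-1)$. On $\PP(T_{\PP^r})$ this ratio lies in $\frac12\mathbb Z$ for every line bundle, so $Y\cong\PP^{r-1}\times Q^r$.

\smallskip
In all remaining cases $H_1$ is nef by Proposition \ref{nef}, and $\delta H_1-K_Y\equiv r_2L$ is ample. Let $\pi\colon Y\to W$ be the contraction given by Lemma \ref{base}, and put $m=\dim W$ and $f=p-m$.

\smallskip
\emph{Step 3: $\pi$ is birational.} This happens exactly in (3) with $k\ge q+3$. Then $H_1=B$ and $W=\PP^p$. Since $L\cdot B^{p-1}=2$, we can write $L=2B-E$ with $E$ an exceptional divisor. The divisor $(k-1)E$ is numerically equivalent to the ramification divisor $K_Y+(p+1)B$. Both are exceptional, so they are equal, and $E$ is effective.

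On $Z$ the exceptional divisor is $\PP^{q-1}\times\PP^{k-1}$, polarized by $\cO(1,1)$. Hence
\[
E\cdot B^q\cdot L^{k-2}=0,\qquad E\cdot B^{q-1}\cdot L^{k-1}=1 .
\]
As $L$ is ample, every component of $E$ has image of dimension at most $q-1$, and one of them maps onto a linear space $\PP^{q-1}$. The sections of $L$ are thus quadrics containing this linear space. So they are sections of $\cO_Z(1)$ on its blowup $Z$, and Lemma \ref{compare} applies.

\smallskip
Now let $f>0$. A general fiber of $\pi$ has anticanonical class $r_2L$, and $r_2$ is $f+1$ or $f$. By the Kobayashi--Ochiai theorem, this fiber is $\PP^f$ or $Q^f$, as in the model.

\smallskip
\emph{Step 4: the general fiber is $\PP^f$.} Write $Z=\PP_{W_0}(\cE_0)$, where $\cE_0$ is a sum of powers of $\cO(1)$. We use the same symbol for the corresponding sum on $W$.

We first show that $\pi$ contracts a single extremal ray. Let $\mathcal V$ be the proper covering family containing the lines in the general fibers. Suppose that $\pi$ contracts an extremal ray $R$ not containing their class. The general fiber has Picard number one, so $R$ is birational, and $\ell(R)\ge r_2$. By Proposition \ref{standard}(iii) and (ii), there is a subvariety $F$ contracted by $R$ with
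\[
\dim\Loc(\mathcal V)_F\ge2r_2-1\ge p .
\]
This is impossible, since the locus lies in a fiber of $\pi$.

It follows that every prime divisor not dominating $W$ is pulled back from $W$. Hence the fibers of $\pi$ have dimension $f$ outside a subset of codimension at least three in $W$.

We use Fujita's lemma (\cite{Fu1}, Lemma 2.12). It says that an equidimensional morphism from a polarized manifold onto a normal variety, with general fiber $(\PP^f,\cO(1))$, is a projective bundle over a smooth base. Put $\cE=(\pi_*L)^{**}$.

If $m=1$, then $Y=\PP_{\PP^1}(\cE)$, where $\cE$ is ample and has the rank and degree of $\cE_0$. In (1) and (3) this forces $\cE\cong\cE_0$. In (6) and (7) it leaves exactly the two bundles in the table.

Let $m\ge2$, and let $S\subset W$ be a general linear section of dimension two. Its preimage is smooth by Bertini's theorem. By Fujita's lemma, $S$ is smooth, $\cE$ is locally free near $S$, and $\pi^{-1}(S)=\PP_S(\cE|_S)$. In particular $\cE|_S$ is ample. The Koszul complex of $\pi^{-1}(S)$ and Definition \ref{modeled} show that $\cE|_S$ has the Hilbert polynomial of $\cE_0|_S$. We claim that $\cE|_S\cong\cE_0|_S$.

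If $S=\PP^2$, this is Lemma \ref{plane}. If $S=\PP^1\times\PP^1$, then $\cE_0=\cO(1)^{f+1}$. The bundle $\cE(-1)|_S$ is nef on every line of the two rulings, and its two degrees add up to zero. So it is trivial on all these lines, and hence trivial.

We extend this isomorphism by Horrocks' argument. Take general linear sections $S=W_2\subset\dots\subset W_m=W$. The sheaves $\cE_i=\cE|_{W_i}$ are reflexive. Assume that $i\ge3$ and $\cE_{i-1}\cong\cE_0|_{W_{i-1}}$. Then $H^1(\cE_i(j-1))\to H^1(\cE_i(j))$ is surjective for all $j$. These groups vanish for $j\ll0$ by reflexivity, so they all vanish. The isomorphism therefore lifts to a map $\cE_0|_{W_i}\to\cE_i$. This map is bijective near the ample divisor $W_{i-1}$, hence outside a finite set, and hence everywhere by reflexivity.

Thus $\cE\cong\cE_0$. Lemma \ref{compare} gives $Y\cong\PP_W(\cE_0)$. So $W$ is smooth and $(Y,L)\cong(Z,\cO_Z(1))$.

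\smallskip
\emph{Step 5: the general fiber is $Q^f$.} We are in (2) with $f=l>k$. Here $W=\PP^m$, $r_1=m+1$ and $f\ge3$. Let $Y_1$ be the preimage of a general line, and let $\cE$ be the direct image of $L|_{Y_1}$ on that line. The higher direct images vanish. Comparing with $\PP^1\times Q^f$, we see that $\cE$ has rank and degree $f+2$, and that $L^{f+1}\cdot Y_1=2(f+1)$.

As $L$ is globally generated, $Y_1$ maps finitely and birationally onto a hypersurface $Y_1'\subset\PP_{\PP^1}(\cE)$ of relative degree two. Let $\xi$ be the tautological class and $\phi$ the class of a fiber. By the degree just computed, $Y_1'$ has class $2\xi-2\phi$.

Suppose that $\cE$ has a summand $\cO(d)$ with $d\le0$. The corresponding section meets $Y_1'$ in degree $2d-2<0$, so it lies in $Y_1'$. This contradicts the ampleness of $\xi$ on $Y_1'$. Hence $\cE=\cO(1)^{f+2}$, and $Y_1'$ is defined by a constant quadratic form. So $Y_1\cong Y_1'\cong\PP^1\times Q^f$.

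It follows that $Y$ is covered by rational curves $C$ with $L\cdot C=1$, $H_2\cdot C=0$ and $-K_Y\cdot C=m+1$. Apply Proposition \ref{standard}(ii) to their family and to a general fiber $F$ of $\pi$. The locus has dimension at least $f+m=p$, so $H_2$ is nef. Then $-K_Y$ is ample, and Lemma \ref{base} gives a contraction of $Y$ onto a normal quadric $W'$ of dimension $f$. The map $Y\to\PP^m\times W'$ pulls $\cO(1,1)$ back to $L$, so it is finite. Comparing top self-intersections shows that it has degree one. It is therefore an isomorphism, and $W'$ is smooth.
\end{proof}

\section{Recognition}\label{s4}

\begin{theorem}\label{main}
Let $X$ be one of the varieties {\rm(1)--(8)}. Let $M$ be a Fano manifold of Picard number one with $\dim M=\dim X$, and let $\cK$ be a minimal dominating component. Suppose that $(\cK_x,L_x)$ is numerically modeled on $Z$ for general $x$. Then $M\cong X$, except that in cases {\rm(6)} and {\rm(7)} the manifold $M$ may be either of these two varieties.
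\end{theorem}

\begin{proof}
The manifold $\cK_x$ is a general fiber of the evaluation map from the universal curve over $\cK$. The universal curve is irreducible. By Stein factorization over a dense open subset of $M$, the connected components of $\cK_x$ are fibers of one smooth projective family over a connected base. So they all have the same value of $\chi(\cO)$. These values add up to $\chi(\cO_Z)=1$, and hence $\cK_x$ is connected.

The bundle $L_x$ is ample and globally generated. By Theorem \ref{polarized}, $(\cK_x,L_x)\cong(Z,\cO_Z(1))$, up to exchanging (6) and (7). In those two cases the type of the scroll is constant for general $x$, by semicontinuity, and both models have dimension seven. Proposition \ref{reduction} completes the proof.
\end{proof}

Two compact K\"ahler manifolds are \emph{symplectically deformation equivalent} if, after a diffeomorphism, their K\"ahler forms can be joined by a path of symplectic forms. A \emph{line} on a Fano manifold of Picard number one is a rational curve of degree one with respect to the ample generator of the Picard group.

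\begin{corollary}\label{symplectic}
Let $M$ be a compact K\"ahler manifold that is symplectically deformation equivalent to one of the varieties $X$ in {\rm(1)--(8)}. Then $M$ is a Fano manifold of Picard number one covered by lines. If only one irreducible family of lines covers $M$, then $M\cong X$, up to exchanging {\rm(6)} and {\rm(7)}.
\end{corollary}

\begin{proof}
By \cite{PP}, we may omit (7). The equivalence identifies the cohomology rings, the Chern classes and the genus zero Gromov--Witten invariants. The latter can be computed algebraically \cite{LT}. We have $b_2(M)=1$, and $c_1$ stays a positive multiple of the symplectic class along the path. So $M$ is Fano of Picard number one. Let $H$ be the ample generator.

Let $Y$ be the space of pointed stable maps of degree one that send the marked point to a general $x\in M$. All these maps are free. So $Y$ is smooth and projective of dimension $p$, and it is the disjoint union of the manifolds $\cK_x$ over the covering families of lines. Let $\rho\colon\mathcal U\to Y$ and $\epsilon\colon\mathcal U\to M$ be the universal family. For $\gamma\in H^*(M)$, put $\widehat\gamma=\rho_*\epsilon^*\gamma$. Then
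\[
\int_Y\widehat\gamma_1\cdots\widehat\gamma_j=\langle[\mathrm{pt}],\gamma_1,\dots,\gamma_j\rangle
\]
is a Gromov--Witten invariant of degree one, so it has the same value on $Z$.

We have $L_x=\widehat{H^2}$. By Proposition 1.3 of \cite{AC}, $\ch(T_Y)$ is a universal polynomial in $L_x$ and the classes $\widehat{\ch_i(T_M)}$. In particular
\[
-K_Y=\widehat{\ch_2(T_M)}+\tfrac p2L_x .
\]
Riemann--Roch now gives $\chi(\cO_Y)=\chi(\cO_Z)=1$. So $Y$ is nonempty, and lines cover $M$.

There is a class $\gamma\in H^4(X,\mathbb Z)$ with $\widehat\gamma=a$ on $Z$. In (1)--(3), take $c_2$ of the tautological bundle. In (4) and (6), take $c_2$ of the rank three homogeneous bundle and of the rank two spinor bundle, respectively, whose determinants are $H$. These map $X$ to a Grassmannian, take lines to lines, and induce the projection of $Z$ in the table. In (5), the open orbit is a vector bundle over (4) and its complement has codimension three. So the class chosen for (4) extends to $X$. Its transform is $a$, because the restriction of $H^2$ from the variety $Z$ of (5) to that of (4) is injective. In (8), take $\gamma=0$.

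In each case $\ch_2(T_X)$ is a rational combination of $H^2$ and $\gamma$. In (1)--(3) this follows from the tautological sequences, and in the other cases these classes span $H^4(X,\mathbb Q)$. The transform is injective on their span. So the identity $-K_Z=ra+sb$ comes from an identity in $H^4(X,\mathbb Q)$. With $A=\widehat\gamma$ and $B=L_x-A$, we obtain $-K_Y=rA+sB$ in $H^2(Y,\mathbb Q)$.

The integral class $A$ is of type $(1,1)$. If $r\ne s$, it is a rational combination of $K_Y$ and $L_x$. If $r=s$, every component of $Y$ is Fano. Hence $A$ is the class of a line bundle. By Riemann--Roch, $\chi(Y,iA+jB)=\chi(Z,ia+jb)$ for all $i,j$. If only one family $\cK$ of lines covers $M$, then $Y=\cK_x$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{HM04}

\bibitem[An]{An} M. Andreatta, Minimal model program with scaling and adjunction theory, Internat. J. Math. 24 (2013); arXiv:1107.4878.

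\bibitem[ACO]{ACO} M. Andreatta, E. Chierici and G. Occhetta, Generalized Mukai conjecture for special Fano varieties, Cent. Eur. J. Math. 2 (2004), 272--293.

\bibitem[AC]{AC} C. Araujo and A.-M. Castravet, Polarized minimal families of rational curves and higher Fano manifolds, Amer. J. Math. 134 (2012), 87--107.

\bibitem[BLS]{BLS} M. C. Beltrametti, A. Lanteri and A. J. Sommese, Hilbert curves of polarized varieties, J. Pure Appl. Algebra 214 (2010), 461--479.

\bibitem[BSW]{BSW} M. C. Beltrametti, A. J. Sommese and J. A. Wi\'sniewski, Results on varieties with many lines and their applications to adjunction theory, Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem[Fu1]{Fu1} T. Fujita, On polarized manifolds whose adjoint bundles are not semipositive, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem[Fu2]{Fu2} T. Fujita, Classification theories of polarized varieties, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

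\bibitem[HH]{HH} J. Hong and J.-M. Hwang, Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents, Adv. Stud. Pure Math. 50 (2008), 217--236.

\bibitem[HK]{HK} J. Hong and S.-Y. Kim, Characterizations of smooth projective horospherical varieties of Picard number one, arXiv:2203.10313.

\bibitem[H\"o]{Ho} A. H\"oring, The sectional genus of quasi-polarised varieties, Arch. Math. 95 (2010), 125--133.

\bibitem[HL1]{HL1} J.-M. Hwang and Q. Li, Characterizing symplectic Grassmannians by varieties of minimal rational tangents, J. Differential Geom. 119 (2021), 309--381.

\bibitem[HL2]{HL2} J.-M. Hwang and Q. Li, Recognizing the $G_2$-horospherical manifold of Picard number 1 by varieties of minimal rational tangents, Transform. Groups.

\bibitem[HM99]{HM99} J.-M. Hwang and N. Mok, Varieties of minimal rational tangents on uniruled projective manifolds, in Several complex variables, MSRI Publ. 37, 1999, 351--389.

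\bibitem[HM02]{HM02} J.-M. Hwang and N. Mok, Deformation rigidity of the rational homogeneous space associated to a long simple root, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 173--184.

\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves, Asian J. Math. 8 (2004), 51--63.

\bibitem[JLR]{JLR} E. Jovanovic, B. Lehmann and E. Riedl, Optimal bounds in bend-and-break, arXiv preprint, 2025.

\bibitem[Ke]{Ke} S. Kebekus, Families of singular rational curves, J. Algebraic Geom. 11 (2002), 245--256.

\bibitem[Ki]{Ki} S.-Y. Kim, Geometric structures modeled on smooth projective horospherical varieties of Picard number one, Transform. Groups 22 (2017), 361--386.

\bibitem[Ko]{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[LT]{LT} J. Li and G. Tian, Comparison of algebraic and symplectic Gromov--Witten invariants, Asian J. Math. 3 (1999), 689--728.

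\bibitem[Mok]{Mok} N. Mok, Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents, AMS/IP Stud. Adv. Math. 42 (2008), 41--61.

\bibitem[Oc]{Oc} G. Occhetta, A characterization of products of projective spaces, Canad. Math. Bull. 49 (2006), 270--280.

\bibitem[Pa]{Pa} B. Pasquier, On some smooth projective two-orbit varieties with Picard number 1, Math. Ann. 344 (2009), 963--987.

\bibitem[PP]{PP} B. Pasquier and N. Perrin, Local rigidity of quasi-regular varieties, Math. Z. 265 (2010), 589--600.

\bibitem[Wi1]{Wi1} J. A. Wi\'sniewski, On a conjecture of Mukai, Manuscripta Math. 68 (1990), 135--141.

\bibitem[Wi2]{Wi2} J. A. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. 417 (1991), 141--157.

\bibitem[Wi3]{Wi3} J. A. Wi\'sniewski, On Fano manifolds of large index, Manuscripta Math. 70 (1991), 145--152.

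\end{thebibliography}
\end{document}
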